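# A short proof of the flexibility of the Hamiltonian adjoint action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buhovsky and Stokić proved that, on a connected symplectic manifold of infinite volume, every compactly supported smooth function $f$ of mean zero is a finite linear combination of differences of Hamiltonian pullbacks of any given non-constant function, with total weight $O(\|f\|_\infty+\|f\|_1)$. We give a short self-contained proof. It works on every connected symplectic manifold and gives an explicit constant, independent of the dimension. This constant also leads to a short proof of their classification of bi-invariant metrics.

## 1. Introduction

Let $(M,\omega)$ be a connected symplectic manifold without boundary, of dimension $d=2n\ge2$. Integrals and volumes $|A|$ refer to $\omega^n$. For open $U\subset M$, write $\mathcal D(U)=C_c^\infty(U)$ and $G(U)=\mathrm{Ham}_c(U,\omega)$. Put $\mathcal D=\mathcal D(M)$ and $G=G(M)$. The flow of a Hamiltonian $H$ is denoted $\phi_H^t$.

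**Theorem 1.** *Let $u\in C^\infty(M)$ be non-constant. Choose $s\in\mathbb R$, $\delta,a>0$ and compact sets $U_\pm$ such that*
$$|U_\pm|\ge a,\qquad u\ge s+\delta\ \text{ on }U_+,\qquad u\le s-\delta\ \text{ on }U_-.$$
*Then every $f\in\mathcal D$ with $\int f=0$ is a finite sum*
$$f=\sum_i c_i\,(\Phi_{i,+}^*u-\Phi_{i,-}^*u),\qquad c_i\in\mathbb R,\quad \Phi_{i,\pm}\in G,$$
*with*
$$\sum_i|c_i|\le\frac4\delta\Big(\|f\|_\infty+\frac{\|f\|_1}{a}\Big).$$

Such $s,\delta,a,U_\pm$ exist for every non-constant $u$. So Theorem 1 contains the main theorem of Buhovsky and Stokić [BS2, Theorem 2], which is the case $|M|=\infty$ with the bound $C(u)(\|f\|_\infty+\|f\|_1)$.

### Previous work

For closed $M$, Buhovsky and Ostrover [BO] proved that every $C^\infty$-continuous $G$-invariant seminorm is dominated by $\|\cdot\|_\infty$. Lempert [L] gave a simpler proof by duality, using an approximation lemma of Katok. Buhovsky and Stokić [BS1] removed the continuity assumption by proving a flexibility theorem for closed manifolds.

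To my knowledge, the only earlier proof in infinite volume is that of [BS2]. It has three layers.

1. It imports the local theorem [BS1, Theorem 3.1]. This rests on a flow-box construction, a small-denominator equation and a decomposition into microscopic cubes.
2. It globalizes that theorem using coloured Darboux covers, modified transition maps and the transport of small cubes along a spanning tree.
3. It splits $f$ along adaptively chosen level sets and smooths the pieces.

### What is new

We use neither the local theorem nor Katok's lemma, and layers 2 and 3 disappear. After dualizing, two observations do most of the work.

- **Conservation of energy** for the Hamiltonian $v+g$ expresses $g-g\circ\phi$ as $v\circ\phi-v$. This replaces the normal form for $u$ and the flow-box construction.
- **One inequality between averages**, (2) below, gives both the $L^\infty$ term and the $L^1$ term. It follows from the uniqueness of the shortest vector in a closed convex subset of $L^2$.

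The explicit constant is also new.

Several ideas are borrowed, and each is proved here in the form needed. The Diophantine argument in Lemma 2 goes back to Meisters [M]. The reduction to differences $g\circ\psi-g$ with $g$ small in $C^1$ is from [BS1, §2]. Duality and smoothing by Hamiltonian flows follow Lempert, who also derives an $L^1$ version of Lemma 4 from Katok's lemma [L, Lemma 4.5]. The shortest-vector argument is the classical one of Alaoglu and Birkhoff [AB].

Like the theorem it reproves, Theorem 1 bounds the total weight and not the number of terms. We do not reprove the statements with unit coefficients in [BS1] and [BS2, Theorem 1], which the earlier proof passes through.

Section 2 is the whole proof. Section 3 gives the applications to norms and metrics.

## 2. Proof of Theorem 1

We use one standard fact, obtained by cutting off a linear Hamiltonian.

**(T)** If $B$ is an open cube in a Darboux chart, and $K$ and $K+b$ are compact subsets of $B$, then some element of $G(B)$ agrees on $K$ with translation by $b$.

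In particular, the orbits of $G$ in $M$ are open, so $G$ acts transitively.

### Duality

Let
$$\Delta=\{u\circ\Phi-u\circ\Psi:\ \Phi,\Psi\in G\}.$$
This is a $G$-invariant subset of $\mathcal D$, and its elements have integral zero. Call a linear functional $\lambda:\mathcal D\to\mathbb R$ *admissible* if $|\lambda|\le1$ on $\Delta$. No continuity is assumed.

It suffices to prove that, for all admissible $\lambda$ and all $f\in\mathcal D$ with $\int f=0$,
$$|\lambda(f)|\le R(f):=\frac2\delta\Big(2\|f\|_\infty+\frac{\|f\|_1}a\Big).\tag{1}$$

Indeed, (1) forces $f\in\operatorname{span}\Delta$. Otherwise some functional vanishing on $\Delta$ would take the value $R(f)+1$ at $f$. On this span, consider the seminorm
$$p(g)=\inf\Big\{\sum|c_i|:\ g=\sum c_iv_i\ \text{(a finite sum)},\ v_i\in\Delta\Big\}.$$
By Hahn–Banach there is a functional with $|\lambda|\le p$ and $\lambda(f)=p(f)$. Any linear extension of it to $\mathcal D$ is admissible, so $p(f)\le R(f)$. For $f\ne0$, the bound in Theorem 1 is strictly larger than $R(f)$, so the required representation exists.

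### Admissible functionals are distributions

**Lemma 1.** *There are a Darboux cube $B$ and a constant $C$ such that*
$$|\lambda(g\circ\psi-g)|\le C\|g\|_{C^1}$$
*for all admissible $\lambda$, all $g\in\mathcal D(B)$ and all $\psi\in G(B)$.*

*Proof.* By transitivity, $\Delta$ contains some $v\neq0$. Since $\int v=0$, the function $v$ is non-constant, so its flow moves some point. Choose $T$ and a small Darboux cube $B$ with $\phi_v^T(\overline B)\cap\overline B=\emptyset$. Flows depend continuously on the vector field. Hence there is $r>0$ such that $\phi=\phi_{v+g}^T$ satisfies $\phi(B)\cap B=\emptyset$ whenever $g\in\mathcal D(B)$ and $\|g\|_{C^1}\le r$.

For such $g$, conservation of energy gives $(v+g)\circ\phi=v+g$, that is,
$$g-g\circ\phi=v\circ\phi-v.$$
The function $g\circ\phi$ vanishes on $B$, so composing it with $\psi$ does not change it. Compose the identity with $\psi$ and subtract:
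$$g\circ\psi-g=v\circ\phi\circ\psi-v\circ\psi-v\circ\phi+v.$$
All four functions on the right lie in $\Delta$, so $|\lambda(g\circ\psi-g)|\le4$. By scaling, $C=4/r$ works. ∎

**Lemma 2.** *Every admissible $\lambda$ is a distribution.*

*Proof.* Rescale the coordinates so that $B=(-2,2)^d$, and let $Q=(-1,1)^d$. Write $\tau_bg=g(\cdot-b)$, and let $\Sigma g=\sum_{k\in\mathbb Z^d}\tau_kg$ be the periodization of $g$. Fix $\rho\in\mathcal D(Q)$ with $\Sigma\rho=1$. Fix also $\alpha\in(0,1)^d$ and $c>0$ with
$$\operatorname{dist}(k\cdot\alpha,\mathbb Z)\ge c|k|^{-d-1}\qquad(0\ne k\in\mathbb Z^d).$$
Such an $\alpha$ exists for small $c$, because the excluded set has measure at most $2c\sum_{k\ne0}|k|^{-d-1}$.

Let $f\in\mathcal D(Q)$ have integral zero, and let $\hat f(k)$ be the Fourier coefficients of $\Sigma f$. Then
$$Y(x)=\sum_{k\ne0}\frac{\hat f(k)}{e^{-2\pi ik\cdot\alpha}-1}\,e^{2\pi ik\cdot x}$$
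is real, smooth and periodic. It satisfies $\tau_\alpha Y-Y=\Sigma f$ and, with constants independent of $f$,
$$\|Y\|_{C^1}\lesssim\sum_k|k|^{d+2}|\hat f(k)|\lesssim\|f\|_{C^{2d+3}}.$$

Put
$$g=\rho Y,\qquad w=f-(\tau_\alpha g-g),\qquad w_k=w\cdot\tau_{-k}\rho.$$
At most $5^d$ of the $w_k$ are non-zero, and $\sum_kw_k=w$. Since $\Sigma g=Y$, we have $\Sigma w=0$, and so $\sum_k\tau_kw_k=\rho\,\Sigma w=0$. Therefore
$$f=(\tau_\alpha g-g)-\sum_k(\tau_kw_k-w_k).$$
All the functions $g,\tau_\alpha g,w_k,\tau_kw_k$ lie in $\mathcal D(B)$. By (T), Lemma 1 applies to each bracket and gives $|\lambda(f)|\lesssim\|f\|_{C^{2d+3}}$.

Subtracting a multiple of a fixed bump function extends this estimate to all $f\in\mathcal D(Q)$, with a constant depending on $\lambda$. So $\lambda$ is a distribution on $Q$. For $\phi\in G$, the functional $f\mapsto\lambda(f\circ\phi^{-1})$ is also admissible, so $\lambda$ is a distribution on $\phi(Q)$. These sets cover $M$, and a partition of unity finishes the proof. ∎

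### Smoothing

**Lemma 3.** *Let $\lambda$ be admissible, and let $\Omega\subset M$ be open and relatively compact. For small $\varepsilon>0$ there are $h_\varepsilon\in\mathcal D$ such that*

- *$|\int h_\varepsilon g|\le1$ for all $g\in\Delta\cap\mathcal D(\Omega)$;*
- *$\int h_\varepsilon g\to\lambda(g)$ as $\varepsilon\to0$, for all $g\in\mathcal D(\Omega)$.*

*Proof.* Take $\chi\in\mathcal D$ equal to $1$ near $\overline\Omega$. Take $H_1,\dots,H_q\in\mathcal D$ whose Hamiltonian vector fields span the tangent space at each point of $\operatorname{supp}\chi$. Let $\eta_\varepsilon$ be a smooth probability density on $\mathbb R^q$ supported in $\{|t|\le\varepsilon\}$, and set
$$\phi_t=\phi_{H_1}^{t_1}\circ\dots\circ\phi_{H_q}^{t_q},\qquad S_\varepsilon g=\int\eta_\varepsilon(t)\,g\circ\phi_t\,dt.$$
By Lemma 2, $\lambda(g\circ\phi_t)$ is continuous in $t$, and $\lambda(S_\varepsilon g)=\int\eta_\varepsilon(t)\lambda(g\circ\phi_t)\,dt$. Hence $\lambda\circ S_\varepsilon$ is admissible and converges pointwise to $\lambda$.

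For small $\varepsilon$, the spanning condition makes $(t,x)\mapsto(x,\phi_t(x))$ a submersion near the support of the density $\eta_\varepsilon(t)\chi(x)\,dt\,dx$. By integration along the fibres, the push-forward of this density is $\kappa_\varepsilon(x,y)\,dx\,dy$ with $\kappa_\varepsilon\in C_c^\infty(M\times M)$. So, for small $\varepsilon$ and all $g\in\mathcal D(\Omega)$,
$$S_\varepsilon g=\chi S_\varepsilon g=\int\kappa_\varepsilon(\cdot,y)\,g(y)\,dy.$$
Thus $\lambda(S_\varepsilon g)=\int h_\varepsilon g$, where $h_\varepsilon(y)=\lambda(\kappa_\varepsilon(\cdot,y))$. ∎

### Averaging

Let $\Omega\subset M$ be open, connected and relatively compact. For $w\in L^2(\Omega)$ and a measurable set $A\subset\Omega$ of positive volume, let $w_A$ be the mean of $w$ on $A$. Let $P_Aw$ be the function equal to $w_A$ on $A$ and to $w$ elsewhere.

**Lemma 4.** *If $\mathcal K\subset L^2(\Omega)$ is closed, convex and $G(\Omega)$-invariant, then $P_A\mathcal K\subset\mathcal K$.*

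*Proof.* Let $w\in\mathcal K$, and suppose first that $A$ is open and connected. The closed convex hull of the $G(A)$-orbit of $w$ lies in $\mathcal K$. All its elements agree with $w$ off $A$ and have mean $w_A$ on $A$.

This hull has a unique element of least norm. Since $G(A)$ acts by linear isometries, that element is $G(A)$-invariant. By (T), its distributional derivatives vanish in every Darboux cube in $A$, so it is constant on $A$. It therefore equals $P_Aw$.

For general $A$, there are connected open sets $A_j\subset\Omega$ with $|A_j\triangle A|\to0$. To obtain them, approximate $A$ in measure by finite unions of small balls, and join the balls by thin neighbourhoods of smooth arcs in $\Omega$. The arcs have volume zero because $d\ge2$. Then $P_{A_j}w\to P_Aw$ in $L^2$, and $\mathcal K$ is closed. ∎

### Proof of (1)

Choose a connected, relatively compact open set $\Omega\supset\operatorname{supp}f\cup U_+\cup U_-$. By Lemma 3, it suffices to show $|\int hf|\le R(f)$ for each $h=h_\varepsilon$.

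Let $\mathcal K\subset L^2(\Omega)$ be the closed convex hull of the $G(\Omega)$-orbit of $u|_\Omega$. We have $|\int_\Omega h\,(w-w')|\le1$ for $w,w'$ in this orbit, and hence for all $w,w'\in\mathcal K$.

Let $A,E\subset\Omega$ be disjoint sets of positive volume. By Lemma 4, both $P_AP_Eu$ and $P_{A\cup E}u$ lie in $\mathcal K$. Their difference is
$$\frac{|A||E|}{|A|+|E|}\,(u_A-u_E)\Big(\frac{\mathbf 1_A}{|A|}-\frac{\mathbf 1_E}{|E|}\Big).$$
Pairing it with $h$ gives
$$\boxed{\ |u_A-u_E|\cdot|h_A-h_E|\le\frac1{|A|}+\frac1{|E|}\ }\tag{2}$$

Put $m=h_{U_-}$. Applied to the pair $U_+,U_-$, inequality (2) gives $|h_{U_+}-m|\le1/(\delta a)$. We apply it twice more.

- If $u\ge s$ on $A$, take $E=U_-$. This gives $|h_A-m|\le\frac1\delta\big(\frac1{|A|}+\frac1a\big)$.
- If $u<s$ on $A$, take $E=U_+$. With the bound on $|h_{U_+}-m|$, this gives $|h_A-m|\le\frac1\delta\big(\frac1{|A|}+\frac2a\big)$.

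Splitting an arbitrary measurable $A\subset\Omega$ into two such parts, we obtain
$$\Big|\int_A(h-m)\Big|\le\frac2\delta\Big(1+\frac{|A|}a\Big).$$
Finally, $\int f=0$ and $f=\int_0^{\|f\|_\infty}\big(\mathbf 1_{\{f>t\}}-\mathbf 1_{\{f<-t\}}\big)\,dt$. Hence
$$\Big|\int hf\Big|=\Big|\int(h-m)f\Big|\le\frac2\delta\int_0^{\|f\|_\infty}\Big(2+\frac{\big|\{|f|>t\}\big|}a\Big)dt=R(f).$$
This proves (1), and with it Theorem 1. ∎

## 3. Invariant norms and bi-invariant metrics

Let $N$ be a $G$-invariant seminorm on $\mathcal D$. If $u\in\mathcal D$ is as in Theorem 1, the triangle inequality gives
$$N(f)\le\frac{8N(u)}\delta\Big(\|f\|_\infty+\frac{\|f\|_1}a\Big)\qquad\text{whenever }\int f=0.\tag{3}$$
Apply this to $f-(\int f)\beta$, where $\beta\in\mathcal D$ is fixed and has integral $1$. We recover [BS2, Corollary 1.2]:
$$N(f)\le C\,(\|f\|_\infty+\|f\|_1)\qquad\text{for all }f\in\mathcal D.\tag{4}$$

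Now assume that $\omega$ is exact, so that $M$ is non-compact. For $\phi\in G$ put
$$\ell(\phi)=\inf\Big\{\int_0^1N(H_t)\,dt:\ \phi_H^1=\phi\Big\}.$$
The function $\ell$ is subadditive and invariant under inversion and conjugation. It defines the bi-invariant pseudo-metric $\ell(\phi\psi^{-1})$. For $N=\|\cdot\|_\infty$ it is Hofer's norm, which we denote $\ell_\infty$. By exactness, the Calabi invariant $\mathrm{Cal}(\phi^1_H)=\int_0^1\!\int_MH_t\,\omega^n\,dt$ is well defined. Set
$$\gamma=\lim_{\varepsilon\to0}\,\sup\{N(g):\|g\|_\infty\le1,\ \|g\|_1\le\varepsilon\},\qquad\mu=\inf\Big\{N(\beta):\int\beta=1\Big\}.$$
By (4), $\gamma$ is finite.

**Theorem 2.** *We have*
$$\max\Big(\frac{\gamma}{24}\,\ell_\infty,\ \mu|\mathrm{Cal}|\Big)\le\ell\le144\,\gamma\,\ell_\infty+1153\,\mu|\mathrm{Cal}|.$$
*If $\gamma=0$, then $\ell=\mu|\mathrm{Cal}|$.*

So $\ell$ either equals $\mu|\mathrm{Cal}|$, or is equivalent to $\ell_\infty$, or is equivalent to $\ell_\infty+|\mathrm{Cal}|$. This is the classification [BS2, Theorem 5], now with absolute constants.

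The proof in [BS2] uses results of Eliashberg–Polterovich [EP], the method of Ostrover–Wagner [OW] and a commutator argument of Sikorav. Here the explicit dependence on $\delta$ and $a$ in (3) lets us manage with a single commutator. The normalization in Step 4 follows [BS2].

*Proof.* **Step 1: lower bounds.** By definition $N(f)\ge\mu|\int f|$, so $\ell\ge\mu|\mathrm{Cal}|$.

A non-zero $u\in\mathcal D$ vanishes somewhere, so (3) applies to it with $\delta=\|u\|_\infty/3$ and some $a>0$. Choose $g_j$ with $\|g_j\|_\infty\le1$, $\|g_j\|_1\to0$ and $N(g_j)\to\gamma$. Apply (3) to $g_j-(\int g_j)\beta$ and let $j\to\infty$. This gives
$$\gamma\|u\|_\infty\le24N(u)\qquad(u\in\mathcal D).\tag{5}$$
Hence $\ell\ge\gamma\ell_\infty/24$.

**Step 2: an infinitesimal seminorm.** For $f\in\mathcal D$ put
$$\nu(f)=\limsup_{t\downarrow0}\ell(\phi_f^t)/t\le N(f).$$
The function $\nu$ is $G$-invariant and absolutely homogeneous. The path $(\phi_K^t)^{-1}\phi_H^t$ is generated by $(H_t-K_t)\circ\phi_K^t$, so
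$$|\ell(\phi_H^t)-\ell(\phi_K^t)|\le\int_0^tN(H_r-K_r)\,dr.\tag{6}$$
By (4) and (6), $\limsup_{t\downarrow0}\ell(\phi_H^t)/t=\nu(H_0)$ for every time-dependent $H$.

Applied to the path $\phi_f^t\phi_g^t$, this shows that $\nu$ is subadditive, hence a seminorm. Applied to $r\mapsto\phi_H^{t+r}(\phi_H^t)^{-1}$, it shows that the Lipschitz function $t\mapsto\ell(\phi_H^t)$ has derivative at most $\nu(H_t)$ almost everywhere. Thus
$$\ell(\phi_H^1)\le\int_0^1\nu(H_t)\,dt.\tag{7}$$

**Step 3: if $\int f=0$, then $\nu(f)\le48\gamma\|f\|_\infty$.** Assume $f\ne0$, and let $V=|\{f\ne0\}|$. Using fine grids in charts, choose finitely many disjoint Darboux cubes $B_j$ of total volume at least $V/2$. Let $B_j$ have side $2L_j$ and coordinates $(x_1,y_1,\dots)$, with the convention $\dot x_1=\partial H/\partial y_1$.

Choose a smooth $F_j$ with values in $[0,1]$, supported in the open left half of $B_j$ with respect to $x_1$, and equal to $1$ on a set of volume at least $\frac25|B_j|$. Let $\widetilde F_j$ be its translate by $L_j$ along $x_1$, and put
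$$u=\sum_j(F_j-\widetilde F_j).$$
Inequality (3) for $\nu$, with $\delta=1$ and $a=V/5$, gives $\nu(f)\le48\,\nu(u)\|f\|_\infty$. It remains to prove $\nu(u)\le\gamma$.

Take a smooth $\varepsilon$-periodic $\theta:\mathbb R\to[0,1]$ that vanishes near $0$ and equals $1$ outside a fraction $\varepsilon$ of each period. Take a smoothed sawtooth $\sigma$ with $|\sigma|\le\varepsilon$ and $\sigma'=1$ on $\operatorname{supp}\theta$. Fix $\zeta_j\in\mathcal D(B_j)$, independent of $\varepsilon$, equal to $1$ near the convex hull of $\operatorname{supp}F_j\cup\operatorname{supp}\widetilde F_j$. Put
$$F=\sum_j\theta(y_1)F_j,\qquad K=\sum_jL_j\zeta_j\,\sigma(y_1),\qquad\psi=\phi_K^1.$$
On $B_j\cap\operatorname{supp}F$, the map $\psi$ is translation by $L_j$ along $x_1$. Hence
$$u_\varepsilon:=\theta(y_1)u=F-F\circ\psi^{-1}.$$
The two terms have disjoint supports, so $\phi_{u_\varepsilon}^t=\phi_F^t\,\psi\,\phi_F^{-t}\,\psi^{-1}$. Therefore $\ell(\phi_{u_\varepsilon}^t)\le2\ell(\psi)\le2N(K)$, and (6) gives
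$$\ell(\phi_u^t)\le2N(K)+t\,N(u-u_\varepsilon).$$
Let $\varepsilon\to0$. Then $N(K)\to0$ by (4), while $\|u-u_\varepsilon\|_\infty\le1$ and $\|u-u_\varepsilon\|_1\to0$. So $\ell(\phi_u^t)\le\gamma t$ for all $t>0$, and $\nu(u)\le\gamma$.

**Step 4: upper bound.** For any $f,\beta\in\mathcal D$ with $\int\beta=1$, Step 3 gives
$$\nu(f)\le48\gamma\|f\|_\infty+\big(48\gamma\|\beta\|_\infty+N(\beta)\big)\Big|\int f\Big|.$$
Use (5) and take the infimum over $\beta$. This yields
$$\nu(f)\le48\gamma\|f\|_\infty+C_0\,\mu\Big|\int f\Big|,\tag{8}$$
where $C_0=1153$ in general and $C_0=1$ if $\gamma=0$.

Let $H$ generate $\phi$. Choose $\chi\in\mathcal D$ with $0\le\chi\le1$, equal to $1$ near a compact set containing the supports of all $H_t$. Put
$$\widetilde H_t=H_t+\Big(\mathrm{Cal}(\phi)-\int_MH_t\Big)\frac{\chi}{\int\chi}.$$
The function $\chi$ Poisson-commutes with each $H_t$, and its coefficient has time integral zero. So $\widetilde H$ also generates $\phi$. Moreover $\int_M\widetilde H_t=\mathrm{Cal}(\phi)$ for all $t$. Since $|\int_MH_t|\le\|H_t\|_\infty\int\chi$, we also have
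$$\int_0^1\|\widetilde H_t\|_\infty\,dt\le3\int_0^1\|H_t\|_\infty\,dt.$$
Apply (7) and (8) to $\widetilde H$ and take the infimum over $H$. This gives $\ell\le144\gamma\ell_\infty+C_0\mu|\mathrm{Cal}|$, which together with Step 1 proves both assertions. ∎
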